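\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\tp}{\tilde p}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Two-sided estimates of Schr\"odinger perturbations]
{Two-sided estimates of time-dependent Schr\"odinger perturbations up to the critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tp$ be the Schr\"odinger perturbation of a transition density $p$ by a nonnegative potential on space-time, and let $p_1$ be the linear term of the perturbation series. For the Gaussian kernel and for stable-like kernels we prove that
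$p\,e^{p_1/p}\le \tp\le p\,e^{Cp_1/p}$
whenever the coupling constant is below a critical value. The potential may depend on time in an arbitrary way, $p_1/p$ may be unbounded, and $p$ is not dilated. The range of coupling constants is optimal, and a test involving two terms of the series decides whether it is nonempty. The main step is a self-improving property of exponential moments along bridges. It holds for general transition densities and uses no symmetry.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}\label{sec:intro}

Adding a potential $q\ge0$ to the generator of a transition density $p$ produces a larger transition density $\tp=p+p_1+p_2+\ldots$, where $p_n$ is homogeneous of degree $n$ in $q$. The term $p_1$ is an explicit integral, and one wants to know how much it says about the whole series. If $p_1/p$ is uniformly small, up to a superadditive function of time, then $\tp$ and $p$ are comparable in finite time \cite{BHJ,BJS}. See \cite{Zh,MS,BDS} for the Gaussian kernel and \cite{GKS} for jump processes.

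If $p_1/p$ is unbounded, then comparability is lost. Bogdan and Szczypkowski \cite{BS} and Bogdan, Butko and Szczypkowski \cite{BBS} majorize $\tp$ in this case by a dilation of $p$, using the 4G inequality and Kato-type conditions. As they point out, to choose a majorant one has to guess how fast $\tp$ outgrows $p$. A dilation does not identify this rate, and the Kato conditions exclude critical singularities. The latter have been studied for particular potentials, for instance in \cite{MS,IKO,BGJP}.

For symmetric kernels without a time variable the rate is known. Frazier, Nazarov and Verbitsky \cite{FNV} proved that if $1/G$ is a quasi-metric and the operator $f\mapsto G(qf)$ has norm less than $1$ on $L^2(q)$, then the perturbation of $G$ lies between $Ge^{cG_1/G}$ and $Ge^{CG_1/G}$, where $G_1=GqG$. Their norm condition is optimal because the operator is self-adjoint. Transition densities on space-time are of Volterra type, so this explanation is not available for them. Moreover, the Gaussian kernel fails the 3G inequality, which is the counterpart of the quasi-metric condition.

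In this paper we prove that the same law nevertheless governs perturbations of transition densities:
\begin{equation}\label{eq:main}
p\,\exp(p_1/p)\le \tp\le p\,\exp(C\,p_1/p).
\end{equation}
We do this for the Gaussian kernel and for all stable-like kernels, symmetric or not, and for potentials that are merely measurable on space-time. To each $q$ we assign a critical coupling constant $\lambda_c(q)$. Theorem~\ref{thm:main} states that \eqref{eq:main} holds if $\lambda_c(q)>1$, gives a converse, and characterizes the condition $\lambda_c(q)>0$ in terms of $p_1$ and $p_2$. For the Laplacian and time-independent $q$, the condition $\lambda_c(q)>1$ is exactly that of \cite{FNV}. The theorem also covers Hardy potentials whose pole moves along any measurable curve, and potentials with small norm in the critical Lorentz space on space-time.

The structure of the argument is the following. In Section~\ref{sec:int} we show, for general transition densities, that a uniform exponential moment in the interior of bridges improves to a bound which is linear in $q$. This replaces the spectral theorem. In Section~\ref{sec:glob} we sum the linear bounds over the infinitely many scales near the ends of a bridge and obtain \eqref{eq:main}. Section~\ref{sec:ex} contains examples. The rest of the present section fixes the notation.

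Let $X$ be a Polish space with a $\sigma$-finite Borel measure $dz$. Let $p(s,x,t,y)$ be a finite nonnegative Borel function which vanishes for $s\ge t$ and satisfies
\[
\int_X p(s,x,u,z)p(u,z,t,y)\,dz=p(s,x,t,y),\qquad s<u<t.
\]
Points of space-time are denoted by $\zeta=(u,z)$. For a Borel function $q\colon\RR\times X\to[0,\infty]$ we let
\[
\Pi_n=\Pi_n(\zeta_1,\ldots,\zeta_n)=q(\zeta_1)p(\zeta_1,\zeta_2)q(\zeta_2)\cdots p(\zeta_{n-1},\zeta_n)q(\zeta_n),
\]
\[
p_n(\zeta,\zeta')=\int p(\zeta,\zeta_1)\,\Pi_n\,p(\zeta_n,\zeta')\,d\zeta_1\ldots d\zeta_n,\qquad \tp=p+\sum_{n\ge1}p_n .
\]

A \emph{bridge} is a quadruple $\pi=(s,x,t,y)$ with $p(\pi)>0$. Under $\PP^\pi$ the process $(Y_u)_{s\le u\le t}$ goes from $x$ to $y$, and its joint density at times $s<u_1<\ldots<u_n<t$ is
$p(s,x,u_1,z_1)\cdots p(u_n,z_n,t,y)/p(\pi)$.
We assume that it has a right-continuous version, as it does for the kernels (G) and (S) below. We often use the \emph{Markov property} in this form: given the path outside $(s',t')$, the path on $[s',t']$ is the bridge $(s',Y_{s'},t',Y_{t'})$. For a set of times $S$ let
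\[
A(S)=\int_S q(u,Y_u)\,du,\qquad A=A((s,t)).
\]
By Tonelli's theorem,
\begin{equation}\label{eq:FK}
p_n(\pi)/p(\pi)=\E^\pi A^n/n!,\qquad \tp(\pi)/p(\pi)=\E^\pi e^{A}.
\end{equation}
The lower bound in \eqref{eq:main} is thus Jensen's inequality, and our task is to reverse it.

For $0<\eta<1/2$ the $\eta$-\emph{interior} of the bridge is the time interval
\[
J_\eta=[s+\eta(t-s),\,t-\eta(t-s)].
\]
We write $J=J_{1/3}$ for the middle third. We define
\begin{equation}\label{eq:lc}
\lambda_c(q)=\sup\Big\{\lambda\ge0:\ \sup_\pi\E^\pi e^{\lambda A(J_\eta)}<\infty\ \text{ for every }0<\eta<1/2\Big\}.
\end{equation}
The potential is switched off near both ends of the bridge in \eqref{eq:lc}. So this is an averaged condition, and it is compatible with $p_1$ being unbounded or infinite. We also let
\[
M(q)=\sup_\pi\E^\pi A(J),
\]
and we denote by $K(q)\in[0,\infty]$ the infimum of the numbers $K$ such that
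\begin{equation}\label{eq:test}
\E^\pi A(J)^2\le K\,\E^\pi A(J)<\infty\qquad\text{for every bridge }\pi .
\end{equation}
By \eqref{eq:FK}, the test \eqref{eq:test} says that $2p_2\le Kp_1<\infty$ for the potential restricted to the middle third. It resembles the testing condition of Kerman and Sawyer \cite{KS}. By Jensen's inequality $M(q)\le K(q)$.

In Sections~\ref{sec:glob} and~\ref{sec:ex} we take $X=\Rd$ and consider two cases:
\begin{itemize}
\item[(G)] $p(s,x,t,y)=g_{t-s}(y-x)$, where $g_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/(4t)}$;
\item[(S)] $p(s,x,t,y)\approx (t-s)\big[(t-s)^{1/\alpha}+|y-x|\big]^{-d-\alpha}$, where $0<\alpha<2$.
\end{itemize}
Here $\approx$ means that the ratio lies between two positive constants. Case (S) contains the fractional Laplacian and the stable-like operators of \cite{CK}. It requires no symmetry, regularity or homogeneity in time. In case (G) we put $\alpha=2$.

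\section{Interior estimates for general transition densities}\label{sec:int}

In this section $p$ is arbitrary. We write $q\in\cL(\lambda,\eta)$ if there is a constant $C_1$ such that for every bridge $\pi$ and every interval $S\subset J_\eta$,
\begin{equation}\label{eq:L}
\E^\pi\big[e^{\lambda A(S)}-1\big]\le C_1\,\E^\pi A(S)<\infty .
\end{equation}

\begin{theorem}\label{thm:int}
Let $0<\eta<1/2$.
\begin{itemize}
\item[(a)] If $0<\lambda<\lambda_c(q)$, then $q\in\cL(\lambda,\eta)$.
\item[(b)] There is $c(\eta)>0$, depending only on $\eta$, such that if $\lambda>0$ and $\lambda K(q)\le c(\eta)$, then $q\in\cL(\lambda,\eta)$ with $C_1=2\lambda$.
\end{itemize}
\end{theorem}

H\"older's inequality gives (a) only with $\E^\pi A(S)$ raised to a power less than $1$. Such a bound would not yield \eqref{eq:main} after summation over scales.

The theorem follows from two lemmas. We fix $\pi$ and $S\subset J_\eta$ and write $\E=\E^\pi$. After a linear change of time we may assume that $t-s=1/4$. For an interval $I$ we let $A_I=A(I\cap S)$.

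Let $0<\eps\le1$ and $N=2^m\ge6(3+1/\eps)$. We use two grids: the dyadic intervals of length $2^{-k}$, $k\ge0$, and their translates by $1/3$. An interval $D$ of either grid is the union of $N$ \emph{cells} of length $|D|/N$, which belong to the same grid. Every cell $I^0$ other than the first and the last divides $D$ into consecutive intervals $I^-,I^0,I^+$. Let $\mathcal T$ be the family of all such triples.

\begin{lemma}\label{lem:split}
Every pair $u<v$ of points of $S$ belongs to $I^-\times I^+$ for some triple in $\mathcal T$. If $\omega$ is a finite measure on $S$ without atoms, then
\begin{equation}\label{eq:split}
e^{\omega(S)}-1-\omega(S)\le\sum_{\mathcal T}\big(e^{(1+\eps)\omega(I^-)}-1\big)\big(e^{(1+\eps)\omega(I^+)}-1\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $k\ge0$ with $2^{-k}/6\le v-u<2^{-k}/3$. The sets $2^{-k}\ZZ$ and $1/3+2^{-k}\ZZ$ are at distance $2^{-k}/3$. Hence $u$ and $v$ lie in one interval $D$ of length $2^{-k}$ from one of the grids. At least $N/6-2\ge1+1/\eps$ cells of $D$ are contained in $(u,v)$. Let $I^0$ be the one with the least $\omega$-measure. Then $u\in I^-$, $v\in I^+$ and $\omega(I^0)\le\frac{\eps}{1+\eps}\,\omega((u,v))$. Therefore
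\[
\omega((u,v))\le(1+\eps)\big[\omega(I^-\cap(u,\infty))+\omega(I^+\cap(-\infty,v))\big].
\]
The left-hand side of \eqref{eq:split} equals $\iint_{u<v}e^{\omega((u,v))}\omega(du)\omega(dv)$. It remains to use
\[
\int_{I^-}e^{(1+\eps)\omega(I^-\cap(u,\infty))}\,\omega(du)=\frac{e^{(1+\eps)\omega(I^-)}-1}{1+\eps}
\]
and the analogous identity for $I^+$.
\end{proof}

For a bounded interval $I$ let $\hat I$ be the concentric open interval of length $(1+1/N)|I|$. Let $\G_I$ be the $\sigma$-algebra generated by the path outside $\hat I$. We record three properties.
\begin{itemize}
\item[(P1)] If $I'\subset I$, then $\G_I\subset\G_{I'}$.
\item[(P2)] Given $\G_I$, the path on $\hat I\cap[s,t]$ is a bridge, and $I\cap S$ lies in its $\eta'$-interior, where $\eta'=\min(\eta,1/(4N))$.
\item[(P3)] Let $(I^-,I^0,I^+)\in\mathcal T$ divide $D$. If $\xi_\pm\ge0$ are functionals of the path on $I^\pm$, and $\xi\ge0$ is $\G_D$-measurable, then
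\[
\E[\xi\,\xi_-\xi_+]=\E\big[\xi\;\E[\xi_-|\G_{I^-}]\;\E[\xi_+|\G_{I^+}]\big].
\]
\end{itemize}
To see (P3), note that the enlargements of $I^-$ and $I^+$ are disjoint. So $\xi_+$ is $\G_{I^-}$-measurable. By the Markov property $\E[\xi_-|\G_{I^-}]$ depends only on the values of $Y$ at the ends of the enlargement of $I^-$, so it is $\G_{I^+}$-measurable. Now condition on $\G_{I^-}$ and then on $\G_{I^+}$.

The next lemma is modelled on the Bellman function proof of the Carleson embedding theorem \cite{NTV}.

\begin{lemma}\label{lem:emb}
For bounded intervals $I$ let $U_I,V_I,W_I,\Xi_I$ be nonnegative integrable functionals of the path on $I\cap S$. Suppose that they depend on $I$ only through $I\cap S$, that they vanish if this set is empty, and that $V_I\le W_I$. Put
\[
B_I(\theta)=2U_I-2\theta V_I+\theta^2W_I,\qquad 0\le\theta\le1.
\]
Assume the following, with a constant $H\ge1$.
\begin{itemize}
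\item[(i)] $B_I\ge0$, and if $I$ is the union of consecutive intervals $I_1,\ldots,I_r$, $r\ge2$, then
$B_I(\theta)\ge\sum_iB_{I_i}(\theta)+\theta^2\,\Xi_{I_1}\Xi_{I_r}$.
\item[(ii)] $\E[W_I|\G_I]\le H$ and $\E[W_I|\G_I]\le H\,\E[\Xi_I|\G_I]$.
\end{itemize}
Then
\[
\sum_{\mathcal T}\E\,[V_{I^-}V_{I^+}]\le8mNH^2\,\E\,U_S.
\]
\end{lemma}

\begin{proof}
Let $Z_I=\E[W_I|\G_I]$ and $\theta_I=\E[V_I|\G_I]/Z_I\in[0,1]$, where $0/0=0$. Let $\Phi(I)=\E B_I(\theta_I)$. For every $\G_I$-measurable $\theta$ with values in $[0,1]$ we complete the square and get
\begin{equation}\label{eq:square}
\E B_I(\theta)=\Phi(I)+\E\big[Z_I(\theta-\theta_I)^2\big].
\end{equation}
In particular $0\le\Phi(I)\le2\E U_I$. Using (i) with $\theta=\theta_I$, and then (P1) and \eqref{eq:square}, we see that $\Phi(I)\ge\sum_i\Phi(I_i)$.

Let $(I^-,I^0,I^+)$ divide $D$. Put $\theta=\theta_D$, and abbreviate the subscripts $I^\pm$ to $\pm$. The same computation gives
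\[
\Phi(D)-\Phi(I^-)-\Phi(I^0)-\Phi(I^+)\ge\E\big[Z_-(\theta-\theta_-)^2+Z_+(\theta-\theta_+)^2+\theta^2\Xi_-\Xi_+\big].
\]
We have $\theta_-\theta_+\le(\theta-\theta_-)^2+(\theta-\theta_+)^2+2\theta^2$. By (P3) and (ii),
\begin{align*}
\E[V_-V_+]&=\E[Z_-Z_+\theta_-\theta_+]\\
&\le H\,\E\big[Z_-(\theta-\theta_-)^2+Z_+(\theta-\theta_+)^2\big]+2H^2\,\E\big[\theta^2\Xi_-\Xi_+\big].
\end{align*}
We combine the two displays with the superadditivity of $\Phi$ and obtain
\[
\E[V_-V_+]\le2H^2\Big(\Phi(D)-\sum_{I\text{ a cell of }D}\Phi(I)\Big).
\]
Fix one grid, and let $\Phi_k$ be the sum of $\Phi(D)$ over its intervals of length $2^{-k}$. The sequence $\Phi_k$ is nonnegative and nonincreasing. By (i) with $\theta=0$ we have $\Phi_0\le2\E U_S$. The triples of this grid contribute at most
\[
2H^2N\sum_{k\ge0}(\Phi_k-\Phi_{k+m})\le2H^2Nm\,\Phi_0\le4H^2Nm\,\E U_S .
\]
There are two grids, so the lemma follows.
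\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
(a) Replacing $q$ by $\lambda q$, we may assume that $\lambda=1<\lambda_c(q)$. Fix $1<\Lambda<\lambda_c(q)$, and choose $\eps$ so that $b=(1+\eps)^2/\Lambda<1$. Let
\[
a=\E A_S,\qquad \psi(\mu)=\E\big[e^{\mu A_S}-1\big],\quad 0<\mu\le1.
\]
These numbers are finite. Given $\mu$, let $r=(1+\eps)\mu/\Lambda<1$ and
\[
U_I=e^{r^2\Lambda A_I}-1,\quad V_I=e^{r\Lambda A_I}-1,\quad W_I=e^{\Lambda A_I}-1,\quad \Xi_I=W_I/\sqrt2 .
\]
Then
\[
B_I(\theta)=\sum_{n\ge1}\frac{(\Lambda A_I)^n}{n!}\big(2r^{2n}-2\theta r^n+\theta^2\big),
\]
and each bracket is at least $\theta^2/2$. Let $I$ be the union of consecutive intervals, of which $I'$ is the first and $I''$ the last. Then $A_I^n$ exceeds the sum of the $n$-th powers over all the parts by at least $(A_{I'}+A_{I''})^n-A_{I'}^n-A_{I''}^n$. Furthermore,
\[
\sum_{n\ge1}\frac{\Lambda^n}{n!}\big[(A_{I'}+A_{I''})^n-A_{I'}^n-A_{I''}^n\big]=W_{I'}W_{I''}.
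\]
This verifies (i). By (P2), condition (ii) holds with $H=2\sup_{\pi'}\E^{\pi'}e^{\Lambda A(J_{\eta'})}<\infty$.

We apply Lemma~\ref{lem:split} to the measure $\omega(du)=\mu\,q(u,Y_u)\,du$ on $S$, and then Lemma~\ref{lem:emb}. Since $r\Lambda=(1+\eps)\mu$ and $r^2\Lambda=b\mu^2$, the result is
\begin{equation}\label{eq:rec}
\psi(\mu)\le\mu a+C_2\,\psi(b\mu^2),\qquad 0<\mu\le1,
\end{equation}
where $C_2=8mNH^2$. Let $\mu_k=b^{2^k-1}$, so that $\mu_0=1$ and $\mu_{k+1}=b\mu_k^2$. By convexity $C_2^k\psi(\mu_k)\le C_2^k\mu_k\psi(1)\to0$. Iterating \eqref{eq:rec} we get
\[
\psi(1)\le a\sum_{k\ge0}C_2^k\,b^{2^k-1}.
\]
The series converges, and its sum does not depend on $\pi$ or $S$.

(b) By homogeneity we may assume that \eqref{eq:test} holds with $K=1$. We take $\eps=1$ and $N=32$, and we let $n_0=\lceil1/\eta'\rceil$. An interval $S'$ in the $\eta'$-interior of a bridge $\pi'$ can be cut into $n_0$ equal pieces. Each piece is the middle third of a subinterval of the time interval of $\pi'$. So \eqref{eq:test}, the Markov property and the Cauchy--Schwarz inequality yield
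\begin{equation}\label{eq:cover}
\E^{\pi'}A(S')\le n_0,\qquad \E^{\pi'}A(S')^2\le n_0\,\E^{\pi'}A(S').
\end{equation}
Let $0\le f\le1$ be a Borel function on space-time. Write $f_u=f(u,Y_u)$, and let $dA_u=\mathbf 1_S(u)q(u,Y_u)\,du$. Put
\[
U_I=\int_If_u^2\,dA_u,\quad V_I=\int_If_u\,dA_u,\quad W_I=A_I+A_I^2,\quad\Xi_I=A_I .
\]
Then $B_I(\theta)=\int_I(2f_u^2-2\theta f_u+\theta^2)\,dA_u+\theta^2A_I^2$, which gives (i). By (P2) and \eqref{eq:cover}, condition (ii) holds with $H=n_0(n_0+1)$.

Let $o=(s,x)$ and $o'=(t,y)$. Consider the finite measure and the operator
\[
\nu(d\zeta)=\mathbf 1_S(u)\frac{p(o,\zeta)q(\zeta)p(\zeta,o')}{p(o,o')}\,d\zeta,\qquad
Th(\zeta)=\int_{S\times X}\frac{p(\zeta,\zeta')p(\zeta',o')}{p(\zeta,o')}\,q(\zeta')h(\zeta')\,d\zeta' .
\]
By the first statement of Lemma~\ref{lem:split} and by Lemma~\ref{lem:emb},
\[
\langle f,Tf\rangle_\nu=\E\iint_{u<v}f_uf_v\,dA_u\,dA_v\le\sum_{\mathcal T}\E[V_{I^-}V_{I^+}]\le C_3\|f\|^2_{L^2(\nu)},
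\]
where $C_3$ depends only on $\eta$. By homogeneity and monotone convergence the outer inequality extends to all $f\ge0$. Since $\langle f,Th\rangle_\nu\le\langle f+h,T(f+h)\rangle_\nu$ for $f,h\ge0$, the norm of $T$ on $L^2(\nu)$ is at most $4C_3$. Hence
\[
\E A_S^n/n!=\langle1,T^{n-1}1\rangle_\nu\le(4C_3)^{n-1}\E A_S .
\]
Summing over $n$ we get (b) with $c(\eta)=1/(8C_3)$.
\end{proof}

\section{Two-sided estimates for Gaussian and stable-like kernels}\label{sec:glob}

Here is our main result.

\begin{theorem}\label{thm:main}
Let $p$ be as in {\rm(G)} or {\rm(S)}, and let $q\colon\RR\times\Rd\to[0,\infty]$ be Borel.
\begin{itemize}
\item[(a)] If $\lambda_c(q)>1$, then $M(q)<\infty$ and there is a constant $C$ such that for all $s<t$ and $x,y\in\Rd$,
\[
\exp\Big(\frac{p_1(s,x,t,y)}{p(s,x,t,y)}\Big)\le\frac{\tp(s,x,t,y)}{p(s,x,t,y)}\le\exp\Big(C\,\frac{p_1(s,x,t,y)}{p(s,x,t,y)}\Big).
\]
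\item[(b)] Conversely, if $M(q)<\infty$ and this estimate holds, then $\lambda_c(q)\ge1$.
\item[(c)] We have $\lambda_c(q)>0$ if and only if $K(q)<\infty$. Moreover, $\lambda_c(q)\ge c/K(q)$, where $c>0$ depends only on $p$.
\end{itemize}
\end{theorem}

Thus, if $M(q)<\infty$, then $\lambda_c(q)$ is the supremum of the numbers $\lambda$ for which $\lambda q$ satisfies \eqref{eq:main}. The proof is divided into three lemmas. The first is a checkerboard estimate in the spirit of \cite{GRS}.

\begin{lemma}\label{lem:G}
Assume {\rm(G)}. For every $\lambda>1$ there is $\eta\in(0,1/3]$, depending only on $\lambda$, such that $q\in\cL(\lambda,\eta)$ implies \eqref{eq:main}.
\end{lemma}

\begin{proof}
Fix a bridge $\pi$. Let $\gamma$ be the affine function with $\gamma(s)=x$ and $\gamma(t)=y$, and put
\begin{equation}\label{eq:OU}
\tau(u)=\frac{(u-s)(t-u)}{t-s},\qquad v=\log\frac{u-s}{t-u},\qquad\bar Y_v=\frac{Y_u-\gamma(u)}{\sqrt{2\tau(u)}} .
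\end{equation}
Then $du/dv=\tau(u)$ and $|d\log\tau/dv|\le1$. The process $\bar Y$ is a stationary Ornstein--Uhlenbeck process with correlation $e^{-|v-v'|/2}$. Nelson's theorem \cite{Nel} says that for standard Gaussian vectors $\xi,\xi'$ whose cross-covariance is $\varrho$ times the identity, with $\varrho^2\le1/3$, one has $\|\E[f(\xi')|\xi]\|_4\le\|f(\xi')\|_2$. Thus
\begin{equation}\label{eq:HC}
\big\|\E[f(\bar Y_{v+2})|\bar Y_v]\big\|_4\le\|f(\bar Y_{v+2})\|_2 .
\end{equation}

Choose an integer $N\ge2$ with $N/(N-1)\le\lambda$, and let $\eta=e^{-4N}/(4N)$. For $j=0,\ldots,N-1$ remove from the $v$-axis the intervals $4(j+kN)+[0,4]$, $k\in\ZZ$. Let $A^{(j)}$ be the part of $A$ collected on the remaining times. Since $\sum_jA^{(j)}=(N-1)A$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
\E e^A\le\prod_{j=0}^{N-1}\big(\E e^{\lambda A^{(j)}}\big)^{1/N}.
\end{equation}

Fix $j$. The remaining times form intervals $S_k$, $k\in\ZZ$, of $v$-length $4(N-1)$. We extend $S_k$ by one unit of $v$ on each side and denote the result by $[v_k,v_k']$. Then $v_{k+1}=v_k'+2$. In the original time $S_k$ lies in the $\eta$-interior of its extension, because $du/dv$ changes there by a factor of at most $e^{4N}$. Let
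\[
G_k=\E\big[e^{\lambda A(S_k)}\,\big|\,\bar Y_{v_k},\bar Y_{v_k'}\big],\qquad a_k=\E\big[A(S_k)\,\big|\,\bar Y_{v_k},\bar Y_{v_k'}\big].
\]
By \eqref{eq:L} and Jensen's inequality, $a_k^2/2\le G_k-1\le C_1a_k<\infty$. Hence $a_k\le2C_1$ and $G_k\le H:=1+2C_1^2$. Since $G_k^4\le1+4H^3(G_k-1)$, we get
\[
\|G_k\|_4\le\exp\big(H^3C_1\,\E A(S_k)\big).
\]
Fix $n$ and let $\phi_k=\E[G_k\cdots G_n|\bar Y_{v_k}]$ for $k\le n$, with $\phi_{n+1}=1$. By the Markov property, H\"older's inequality and \eqref{eq:HC},
\[
\|\phi_k\|_2\le\big\|G_k\,\E[\phi_{k+1}|\bar Y_{v_k'}]\big\|_2\le\|G_k\|_4\,\|\phi_{k+1}\|_2 .
\]
The variables $A(S_k)$ are conditionally independent given the path at all the times $v_k,v_k'$. Therefore
\[
\E\prod_{|k|\le n}e^{\lambda A(S_k)}=\E\prod_{|k|\le n}G_k\le\prod_{|k|\le n}\|G_k\|_4\le\exp\big(H^3C_1\,\E A\big).
\]
We let $n\to\infty$ and use \eqref{eq:Holder} and \eqref{eq:FK}.
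\end{proof}

The argument above does not apply to jump processes, for which we have no analogue of \eqref{eq:HC}. For them we cut the chains $\zeta_1,\ldots,\zeta_n$ into pieces, following \cite{FNV}, and estimate each piece by \eqref{eq:L}.

\begin{lemma}\label{lem:S}
Assume {\rm(S)}. If $\lambda>1$ and $q\in\cL(\lambda,1/3)$, then \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Let $\delta(\zeta,\zeta')=\max(|u-u'|^{1/2},|z-z'|^{\alpha/2})$ and $\sigma=2(d+\alpha)/\alpha$. Then $\delta$ is a metric on space-time, and
\[
p(\zeta,\zeta')\approx(u'-u)\,\delta(\zeta,\zeta')^{-\sigma},\qquad u<u'.
\]
Fix $o=(s,x)$ and $o'=(t,y)$. On $(s,t)\times\Rd$ we let
\[
\delta_0=\delta(o,o'),\qquad\delta_1=\delta(o,\cdot),\qquad\delta_2=\delta(\cdot,o'),\qquad F=\delta_1/\delta_2 .
\]
Choose $\vartheta>1$ with $\vartheta^{3\sigma+1}<\lambda$. The constants $C$ below do not depend on $o$, $o'$ or $n$. A \emph{chain} is a sequence $\zeta_1,\ldots,\zeta_n$ with $s<u_1<\ldots<u_n<t$. Its \emph{weight} is
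\[
w=p(o,\zeta_1)\,\Pi_n\,p(\zeta_n,o')/p(o,o').
\]
We call the chain a \emph{piece} if $F(\zeta_n)\le\vartheta^nF(\zeta_1)$. Let $\mathcal W_n$ be the integral of $w$ over the pieces with $n$ points, and let $\mathcal W=\sum_{n\ge1}\mathcal W_n$.

\emph{Step 1: reduction to pieces.} The inverse Ptolemy inequality \cite[Section~2]{FNV}, valid in every metric space, states that $F(\zeta')\ge\vartheta F(\zeta)$ implies
\[
\delta(\zeta,\zeta')\,\delta_0\ge(1-\vartheta^{-1/2})^2\,\delta_1(\zeta')\,\delta_2(\zeta).
\]
We also have $(u'-u)(t-s)\le(u'-s)(t-u)$ for $s<u<u'<t$. Thus, for such $\zeta,\zeta'$,
\begin{equation}\label{eq:cut}
p(\zeta,\zeta')\,p(o,o')\le C_4\,p(\zeta,o')\,p(o,\zeta'),
\end{equation}
with $C_4\ge1$. Cut a chain between $\zeta_i$ and $\zeta_{i+1}$ whenever $F(\zeta_{i+1})>\vartheta\max_{l\le i}F(\zeta_l)$. Between two cuts the running maximum of $F$ grows by a factor of at most $\vartheta$ per step, so the resulting parts are pieces. The values of $F$ at their first points increase strictly. If there are $k$ parts, then by \eqref{eq:cut} the weight of the chain is at most $C_4^{k-1}$ times the product of their weights. The ordering by $F$ gives a factor $1/k!$ upon integration. Therefore
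\begin{equation}\label{eq:pieces}
\frac{\tp(o,o')}{p(o,o')}\le1+\sum_{k\ge1}\frac{C_4^{k-1}\mathcal W^k}{k!}\le e^{C_4\mathcal W}.
\end{equation}

\emph{Step 2: a local estimate.} Let $R>0$ and $\omega=(1+\delta_2/R)^{-\sigma}$. The bridge from $(t-2R^2,y)$ to $(t+R^2,y)$ has middle third $I_R=[t-R^2,t]$. For $\zeta\in I_R\times\Rd$, the densities from its starting point to $\zeta$ and from $\zeta$ to its end point are both comparable to $R^{2-\sigma}\omega(\zeta)$. So \eqref{eq:L} implies, for every interval $S\subset I_R$,
\begin{equation}\label{eq:flat}
\int_{(S\times\Rd)^n}\omega(\zeta_1)\,\Pi_n\,\omega(\zeta_n)\le C\lambda^{-n}\int_{S\times\Rd}\omega^2q .
\end{equation}
We take $S=(r,r')\cap I_R$ and integrate over $s<r<r'<t$. This gives
\begin{equation}\label{eq:flat2}
\int(u_1-s)\,\omega(\zeta_1)\,\Pi_n\,(t-u_n)\,\omega(\zeta_n)\le C\lambda^{-n}\int_{(s,t)\times\Rd}(u-s)(t-u)\,\omega^2q,
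\end{equation}
where the integral on the left is over the chains with $u_1\ge t-R^2$.

\emph{Step 3: the weight of pieces.} Fix $n$ and let $L=2\vartheta^n$. For every piece with $n$ points there is $j\in\ZZ$ such that
\begin{equation}\label{eq:j}
F(\zeta_1)\ge2^j/L,\qquad F(\zeta_n)\le2^jL .
\end{equation}
Reversing time and exchanging $o$ with $o'$ preserves the form of \eqref{eq:j} and changes the sign of $j$. Step 2 has an obvious counterpart at $o$. So it suffices to consider $j\ge0$.

Let $\varrho=2^j/L\ge1/L$ and $R=R_j=\delta_0\min(1,2/\varrho)$. At $\zeta_1$ we have $\varrho\delta_2\le\delta_1\le\delta_0+\delta_2$. If $\varrho\ge2$, this gives $\delta_2(\zeta_1)\le R$. If $\varrho<2$, then $t-s\le\delta_0^2=R^2$. In both cases $u_1\ge t-R^2$. Next, at $\zeta_1$,
\[
\delta_0\le\delta_1+\delta_2\le2L\delta_1,\qquad\delta_0\delta_2/R=\delta_2\max(1,\varrho/2)\le L\delta_1 .
\]
Hence $\delta_1(\zeta_1)^{-\sigma}\le(3L)^\sigma\delta_0^{-\sigma}\omega(\zeta_1)$. At $\zeta_n$ we have $\delta_0\le\delta_1+\delta_2\le(1+L^2\varrho)\delta_2$, so $R+\delta_2\le4L^2\delta_2$. Hence $\delta_2(\zeta_n)^{-\sigma}\le(4L^2)^\sigma R^{-\sigma}\omega(\zeta_n)$. Consequently,
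\[
w\le\frac{CL^{3\sigma}R^{-\sigma}}{t-s}\,(u_1-s)\,\omega(\zeta_1)\,\Pi_n\,(t-u_n)\,\omega(\zeta_n).
\]
By \eqref{eq:flat2}, the chains satisfying \eqref{eq:j} have total weight at most
\[
C\lambda^{-n}L^{3\sigma}\int_{(s,t)\times\Rd}\frac{(u-s)(t-u)}{t-s}\,\frac{R_j^\sigma}{(R_j+\delta_2)^{2\sigma}}\,q .
\]
At most $2+\log_2L$ of the numbers $R_j$, $j\ge0$, are equal to $\delta_0$. The others form a geometric sequence with ratio $1/2$ below $\delta_0$. Thus
\[
\sum_{j\ge0}\frac{R_j^\sigma}{(R_j+\delta_2)^{2\sigma}}\le\frac{CL\,\delta_0^\sigma}{\delta_2^\sigma(\delta_0+\delta_2)^\sigma}\le\frac{CL\,\delta_0^\sigma}{\delta_1^\sigma\delta_2^\sigma}.
\]
On the other hand,
\[
\frac{(u-s)(t-u)}{t-s}\,\frac{\delta_0^\sigma}{\delta_1^\sigma\delta_2^\sigma}\approx\frac{p(o,\zeta)p(\zeta,o')}{p(o,o')} .
\]
It follows that $\mathcal W_n\le C(\vartheta^{3\sigma+1}/\lambda)^n\,p_1(o,o')/p(o,o')$. We sum over $n$ and use \eqref{eq:pieces}.
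\end{proof}

\begin{lemma}\label{lem:conv}
Assume {\rm(G)} or {\rm(S)}. If $M(q)<\infty$ and \eqref{eq:main} holds, then $\sup_\pi\E^\pi e^{A(J_\eta)}<\infty$ for every $0<\eta<1/2$.
\end{lemma}

\begin{proof}
Fix $\pi=(s,x,t,y)$, and put $\ell=t-s$, $s'=s-\ell$ and $t'=t+\ell$. In case (G) let $\gamma$ be the affine function from \eqref{eq:OU}. In case (S) let $\gamma(u)=x$ for $u\le s$ and $\gamma(u)=y$ for $u\ge t$. Let $\pi^+$ be the bridge from $(s-4\ell,\gamma(s-4\ell))$ to $(t+4\ell,\gamma(t+4\ell))$. Its middle third is $[s',t']$. Put
\[
\mathcal B=B(\gamma(s'),\ell^{1/\alpha})\times B(\gamma(t'),\ell^{1/\alpha}).
\]
We claim that, with constants independent of $\pi$:
\begin{itemize}
\item[(1)] $\PP^{\pi^+}((Y_{s'},Y_{t'})\in\mathcal B)\ge c_0>0$;
\item[(2)] if $(x',y')\in\mathcal B$ and $\pi'=(s',x',t',y')$, then $\PP^\pi\le C_\eta\PP^{\pi'}$ on events determined by the path on $J_\eta(s,t)=[u_1,u_2]$.
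\end{itemize}
The Radon--Nikodym derivative in (2) is
\[
\frac{p(s,x,u_1,Y_{u_1})}{p(s',x',u_1,Y_{u_1})}\cdot\frac{p(u_2,Y_{u_2},t,y)}{p(u_2,Y_{u_2},t',y')}\cdot\frac{p(\pi')}{p(\pi)} .
\]
In case (S) both claims follow from the assumed estimate of $p$. Indeed, that estimate changes by a bounded factor if a duration of order $\ell$ is multiplied by a bounded factor, or if a point is moved by at most $\ell^{1/\alpha}$. In case (G) we subtract $\gamma$ from the paths and rescale, which maps bridges to bridges. So we may assume that $\gamma=0$ and $\ell=1$. Then (1) is clear, and (2) follows because $g_\eta(z)\le C_\eta\,g_{1+\eta}(z-x')$ for $|x'|\le1$.

By the Markov property,
\[
\E^{\pi^+}\big[(p_1/p)(s',Y_{s'},t',Y_{t'})\big]=\E^{\pi^+}A([s',t'])\le M(q).
\]
By (1) there is $(x',y')\in\mathcal B$ with $(p_1/p)(\pi')\le M(q)/c_0$. By (2) and \eqref{eq:main},
\[
\E^\pi e^{A(J_\eta)}\le C_\eta\,\tp(\pi')/p(\pi')\le C_\eta\,e^{CM(q)/c_0}.\qedhere
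\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Clearly $M(q)<\infty$. Take $1<\lambda<\lambda_c(q)$. By Theorem~\ref{thm:int}(a), $q\in\cL(\lambda,\eta)$ for every $\eta$. Now Lemma~\ref{lem:G} or Lemma~\ref{lem:S} applies.

(b) This is Lemma~\ref{lem:conv}.

(c) If $0<\lambda<\lambda_c(q)$, then $q\in\cL(\lambda,1/3)$. This gives \eqref{eq:test} with $K=2C_1/\lambda^2$. Conversely, let $K(q)<K<\infty$. Let $\eta$ be given by Lemma~\ref{lem:G} for $\lambda=2$, and put $q'=c(\eta)q/(2K)$. By Theorem~\ref{thm:int}(b), $q'\in\cL(2,\eta)\subset\cL(2,1/3)$. So $q'$ satisfies \eqref{eq:main}. Also $M(q')\le K(q')<\infty$. By Lemma~\ref{lem:conv} we have $\lambda_c(q')\ge1$, that is, $\lambda_c(q)\ge c(\eta)/(2K)$.
\end{proof}

\section{Admissible potentials}\label{sec:ex}

We now estimate $\lambda_c(q)$ for several classes of potentials. Lower bounds may be combined, because H\"older's inequality shows that $1/\lambda_c$ is subadditive in $q$. For estimates on a time interval $[0,T]$ one applies Theorem~\ref{thm:main} to $q\mathbf 1_{[0,T]}$.

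\begin{example}
If $p_1\le\kappa p$ with a constant $\kappa$, then $p_n\le\kappa^np$ by induction. Hence $\lambda_c(q)\ge1/\kappa$. This is the setting of \cite{BHJ}.
\end{example}

\begin{example}\label{ex:form}
Assume (G). Suppose that $\beta>0$, that $0\le\kappa\in L^1(\RR)$, and that for almost every $u$,
\begin{equation}\label{eq:form}
\int q(u,z)\phi(z)^2dz\le\beta\int|\nabla\phi|^2dz+\kappa(u)\int\phi^2dz,\qquad\phi\in C_c^\infty(\Rd).
\end{equation}
We claim that $\lambda_c(q)\ge1/\beta$. By the energy inequality for $q\wedge n$ and monotone convergence, the evolution operators of $\Delta+q/\beta$ have norm at most $e^{\|\kappa\|_1/\beta}$ on $L^2(\Rd)$. Condition \eqref{eq:form} is preserved when $q(u,z)$ is replaced by $q(u,z+\gamma(u))$. So it is enough to consider bridges with $x=y=0$. For them, with $\ell=t-s$,
\[
\E^\pi e^{A(J_\eta)/\beta}\le e^{\|\kappa\|_1/\beta}\,\|g_{\eta\ell}\|_2^2/g_\ell(0)=e^{\|\kappa\|_1/\beta}(2\eta)^{-d/2}.
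\]
Thus \eqref{eq:main} holds whenever $\beta<1$.

In particular, \eqref{eq:main} holds in finite time for every nonnegative time-independent potential in the Kato class, since such potentials have form bound zero. For them it replaces the dilated majorant of \cite{BS} by matching upper and lower bounds.

Let $q$ be independent of time, and let $\beta(q)$ be the least $\beta$ in \eqref{eq:form} with $\kappa=0$. Then
\[
\lambda_c(q)=1/\beta(q).
\]
Indeed, let $0<\lambda<\lambda_c(q)$, and let $\phi\ge0$ be Lipschitz with compact support. For $\ell\ge1$ we have $\phi\le C\ell^{d/2}g_\ell$. Using \eqref{eq:lc} for the bridge $(0,0,3\ell,0)$ we get
$\langle\phi,e^{\ell(\Delta+\lambda(q\wedge n))}\phi\rangle\le C\ell^{d/2}$.
Since there is no exponential growth, the spectral theorem yields $\lambda\int(q\wedge n)\phi^2\le\int|\nabla\phi|^2$. We let $n\to\infty$ and obtain $\lambda\beta(q)\le1$. For $d\ge3$ the number $\beta(q)$ is the operator norm used in \cite{FNV}.
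\end{example}

\begin{example}
Assume (G), and let $d\ge3$ and $0<\beta<1$. Let $\xi\colon\RR\to\Rd$ be any Borel function, and
\[
q(u,z)=\beta\,\frac{(d-2)^2}{4\,|z-\xi(u)|^2}.
\]
Hardy's inequality gives \eqref{eq:form} with $\kappa=0$. We have $\int g_\tau(z-w)|z|^{-2}dz\approx(\tau+|w|^2)^{-1}$. Therefore, in the notation of \eqref{eq:OU},
\[
\log\frac{\tp(s,x,t,y)}{p(s,x,t,y)}\approx\int_s^t\frac{du}{\tau(u)+|\gamma(u)-\xi(u)|^2}.
\]
In particular $\tp(s,x,t,y)$ is finite if and only if this integral converges.
\end{example}

\begin{example}
Assume (G), and let $d\ge1$ and $r=(d+2)/2$. We use the test \eqref{eq:test} to show that
\[
K(q)\le C\,\|q\|_{L^{r,\infty}(\RR\times\Rd)} .
\]
In the variables \eqref{eq:OU} we have $A(J)=\int\bar q(v,\bar Y_v)\,dv$, where
\[
\bar q(v,z)=\tau(u)\,q\big(u,\gamma(u)+\sqrt{2\tau(u)}\,z\big)\,\mathbf 1_{|v|\le\log2}.
\]
Since $\tau\approx t-s$ on $J$, we have $\|\bar q\|_{r,\infty}\le C\|q\|_{r,\infty}$. Let $h^2$ be the standard Gaussian density. For $0<v'-v\le2\log2$, Mehler's formula shows that the density of $(\bar Y_v,\bar Y_{v'})$ is at most $Ch(z)h(z')\Gamma(v'-v,z'-z)$. Here $\Gamma(v,z)=v^{-d/2}e^{-c|z|^2/v}\mathbf 1_{v>0}$ belongs to $L^{(d+2)/d,\infty}$. The H\"older and Young inequalities in Lorentz spaces \cite{ON} bound the norm of $f\mapsto\bar q^{1/2}\,\Gamma*(\bar q^{1/2}f)$ on $L^2$ by $C\|\bar q\|_{r,\infty}$. Hence
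\[
\E^\pi A(J)^2\le C\big\langle\bar qh,\Gamma*(\bar qh)\big\rangle\le C\|q\|_{r,\infty}\int\bar qh^2=C\|q\|_{r,\infty}\,\E^\pi A(J)<\infty .
\]
So \eqref{eq:main} holds if $\|q\|_{r,\infty}$ is small. This covers small multiples of $(|u|+|z|^2)^{-1}$ in every dimension.
\end{example}

\begin{example}
Assume (S). The proof of Lemma~\ref{lem:S} uses the hypothesis on $q$ only through \eqref{eq:flat} and its counterpart at $o$. Both hold with some $\lambda>1$ if the operator $Tf(\zeta)=\int p(\zeta,\zeta')f(\zeta')q(\zeta')\,d\zeta'$ has norm less than $1$ on $L^2(q\,du\,dz)$. So \eqref{eq:main} holds in this case.

For instance, let $p$ be the heat kernel of $\Delta^{\alpha/2}$, with Dirichlet form $\mathcal E$. Suppose that $\int q(u,\cdot)\phi^2\le\beta\mathcal E(\phi,\phi)$ for almost every $u$, with $\beta<1$. If $q$ and $f$ are bounded with compact support, then the energy inequality for $w=Tf$ gives
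\[
\int qw^2\le\beta\int\mathcal E(w(u,\cdot),w(u,\cdot))\,du\le\beta\int qfw .
\]
Thus $\|T\|\le\beta$, and the same bound for general $q$ follows by monotone convergence. In particular, \eqref{eq:main} holds for subcritical fractional Hardy potentials with a moving pole.
\end{example}

\begin{remark}
The inequality $\lambda_c(q)>1$ in Theorem~\ref{thm:main}(a) has to be strict. Assume (G), let $d\ge3$, and let $q$ be time-independent, bounded and compactly supported, with $\beta(q)=1$. Then
\[
p_1/p\le\int_s^t\min\big(\|q\|_\infty,\ \tau(u)^{-d/2}\|q\|_1\big)\,du
\]
is bounded. The operator $\Delta+q$ is critical and has no finite Green function, so $\tp/p$ is unbounded and \eqref{eq:main} fails.
\end{remark}

\begin{remark}
Theorem~\ref{thm:int} applies to the inverse Gaussian subordinator of \cite{BBS}. We do not know whether its bridges satisfy \eqref{eq:HC} or a substitute, and we do not claim \eqref{eq:main} for subordinators.
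\end{remark}

\end{document}
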